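\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\usepackage{amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Key Capacity of Self-Organizing Quantum Networks with Captured Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Self-organizing quantum networks connect freely deployed nodes through steerable free-space links, and they rely on every relay being trusted.
Known methods for tolerating randomly captured relays multiply the key consumption by a factor that grows with the distance.
We show that a constant factor suffices, and we determine the order of the secret key capacity of these networks.
Suppose that $n$ nodes are scattered at unit density, that the key rate of a link of length $d$ decays as $d^{-\alpha}$, and that each node is honest only with probability $q$.
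The captured nodes collude, and nobody knows which they are.
The optimal key rate per user pair then has order $q^{(\alpha+3)/2}n^{-1/2}+n^{-\alpha/2}$ in the peer-to-peer network, and $q^{(\alpha+3)/2}n^{-1/2}+qn^{-\alpha/2}$ in the client/server network.
In particular, any fixed fraction of honest nodes supports the same order of rate as a fully trusted network.
The upper bound covers all interactive key relay protocols.
The matching protocol needs one round of announcements and no routing table, and a verification step preserves its rate when the captured nodes lie.
\end{abstract}

\maketitle

\section{Introduction}

Quantum Key Distribution (QKD) \cite{bb84} gives two users, Alice and Bob, a key that is hidden from an eavesdropper, Eve, of unlimited computing power.
Its rate falls with distance, so large networks pass keys through relays.
For emergency and temporary use, Jiang \emph{et al.} \cite{jiang} proposed Self-Organizing Quantum Networks (SOQN), whose nodes link up by Acquisition, Tracking, and Pointing (ATP) systems.
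They described a Peer-to-Peer (P2P) and a Client/Server (C/S) version.
In both, a relay publishes the sum of two link keys, and can therefore read the users' key.
The key rate of the network was not analyzed.

Nodes left in the field can be captured.
If each is captured with constant probability, the chance that a path is safe decays exponentially with its length.
Existing remedies fall into two groups.
The first sends shares of the key along several paths \cite{salvail,solomons,haider} or through a network code \cite{sayyari}, and mainly addresses a bounded number of captured nodes.
The second refreshes the shares on the way, and tolerates random capture over any distance.
Beals and Sanders \cite{beals} used it to cross $D$ hops with $O(D\log D)$ link key bits per secret bit, not counting the keys spent on refreshing.
The parity scheme of Zhou \emph{et al.} \cite{zhou} is secure whenever an honest path exists, but each secret bit consumes one bit on every participating link.
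They left the trade-off between efficiency and security open.

The throughput of large random networks is understood when the relays are trusted.
In classical wireless networks, multihop routing gives each pair a rate of order $n^{-1/2}$ \cite{gupta,franceschetti}, also in the presence of sparse outside eavesdroppers \cite{koyluoglu}.
For quantum networks, Refs.~\cite{pirandola,zhuang} study the capacity between two users, and Ref.~\cite{cirigliano} weighs the rate of a path against the risk posed by its relays.
We know of no earlier scaling law that allows a constant fraction of the relays to be captured.

In this paper we find such a law for both kinds of SOQN.
It is tight, up to constant factors, in the number of nodes and in the honest fraction (Theorem~\ref{thm:main}).
Its main ingredient is a relay system that crosses $D$ hops with $O(D)$ link key bits per secret bit, all refreshing included.
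This is the order needed even with trusted relays, whereas schemes of the type in Refs.~\cite{beals,zhou} require $\Omega(D\log D)$ (Theorem~\ref{thm:chain}).

The system builds on three known ideas.
These are the parity announcements of Ref.~\cite{zhou}, the use of erasure codes for secrecy as in ramp secret sharing \cite{blakley}, and percolation crossings as in Ref.~\cite{franceschetti}.
We nest them over many length scales with summable overheads, a strategy familiar from fault-tolerant computation \cite{gacs,yamasaki}.
We first state the model, then construct the relay system, and then treat the two networks.

\section{Network Model}

The nodes are placed independently and uniformly in a square of side $\sqrt n$, where $n$ is even.
We call the list of positions the \emph{deployment}.
P2P SOQN has $n$ nodes, each of which is both a user and a relay.
C/S SOQN has $n$ clients, which are the users, and $n$ servers; two clients cannot form a link.
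Users $2i-1$ and $2i$ make up pair $i$, and all pairs want keys at the same time.
The resources and the adversary are as follows:

\begin{itemize}
\item Each node has one ATP system.
If nodes $u$ and $v$, at distance $d_{uv}$, point at each other for a fraction $\tau_{uv}$ of a long time $T$, they obtain $\lfloor T\tau_{uv}\kappa(d_{uv})\rfloor$ uniform secret bits, independent of all other link keys.
The link rate $\kappa$ is nonincreasing and at most $1$.
The fractions may depend on the deployment.
\item The nodes have private randomness and a free, authenticated, public broadcast channel, which they may use for any number of rounds.
\item Each node is honest with probability $q$, independently of everything else.
The remaining nodes form the captured set $Z$.
The protocol does not know $Z$.
Eve sees the public discussion and all data of the nodes in $Z$.
\end{itemize}

\noindent Captured nodes follow the protocol until Sec.~\ref{sec:disc}, where we let them deviate.
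Every pointing schedule obeys $\sum_v\tau_{uv}\le1$ for all $u$.
Conversely, $\sum_v\tau_{uv}\le1/2$ is sufficient, up to an arbitrarily small rounding loss.
To see this, divide time into short slots and color the multigraph of required slots greedily, which takes fewer colors than twice its maximum degree.

At the end of a protocol, the two users of pair $i$ output $k$-bit keys $K_i$ and $K_i'$.
Let $V_i$ consist of Eve's view and all $K_j$ with $j\ne i$.
Let $\Delta_i(Z)$ be the statistical distance between $(K_i,V_i)$ and $(U,V_i)$, where $U$ is uniform and independent of $V_i$.
For a given deployment, a rate $R$ is \emph{achievable} if, for arbitrarily large $T$, some protocol has $k\ge RT$ and
\begin{equation}\label{eq:def}
\Pr[K_i\ne K_i']\le\tfrac14,\qquad
\E[\Delta_i(Z)\mid\text{pair $i$ honest}]\le\tfrac14
\end{equation}
for every $i$.
The \emph{key capacity} $C$ is the supremum of the achievable rates.
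The loose requirement (\ref{eq:def}) strengthens the upper bound below. Our protocols satisfy a much stricter one.

\begin{theorem}\label{thm:main}
Let $\kappa(d)=\min\{1,d^{-\alpha}\}$ with $\alpha\ge1$, and let $(\ln n)^3/n\le q\le1$.
Put $\chi=1$ for P2P SOQN, $\chi=q$ for C/S SOQN, and
\begin{equation}\label{eq:law}
g=q^{(\alpha+3)/2}\,n^{-1/2}+\chi\,n^{-\alpha/2}.
\end{equation}
There are constants $c_1,c_2>0$, depending only on $\alpha$, such that for large $n$:
\begin{itemize}
\item[(a)] For all but a vanishing fraction of deployments, one round of announcements achieves the rate $c_1g$.
The keys always agree.
Except with probability $n^{-9}$ over $Z$, the keys of all honest pairs are perfectly secret.
\item[(b)] The average of $C$ over deployments is at most $c_2g$.
\end{itemize}
\end{theorem}

By Markov's inequality, $C$ is thus of order $g$ in probability as well as in mean.
The case $\alpha=2$ describes diffraction-limited links with a key rate proportional to the transmissivity, as in ideal decoy state QKD \cite{decoy}.
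For P2P SOQN it gives $g=q^{5/2}/\sqrt n+1/n$.

\section{Hierarchical Key Relay System}

We work over a field $\F$ of $2^b$ elements, called symbols, with $b$ as large as needed.
Consider a multigraph of links in which every edge $e$ is assigned a public subspace $W_e\subseteq\F^r$.
Alice ($A$) and Bob ($B$) obtain $r$ symbols in one \emph{run} of the following steps:

\begin{itemize}
\item The two ends of each edge $e$ spend $\dim W_e$ symbols of their link key to form a uniform vector $x_e\in W_e$.
\item Each node $v$ computes $\partial x(v)=\sum_{e\ni v}x_e$. All nodes except $A$ and $B$ announce the result.
\item Alice outputs $K=\partial x(A)$, and Bob outputs $K'=\sum_{v\ne A}\partial x(v)$.
\end{itemize}

\noindent Every $x_e$ occurs twice in $\sum_v\partial x(v)$, so $K=K'$.
For $r=1$ this is the scheme of Ref.~\cite{zhou}.

For distinct honest nodes $u,v$, a \emph{flow of value} $y\in\F^r$ is a choice of $f_e\in W_e$ that vanishes on all edges touching $Z$, such that $\partial f$ equals $y$ at $u$ and $v$ and vanishes elsewhere.
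Let $\Gamma(u,v)$ be the set of values of such flows, and put $\Gamma(u,u)=\F^r$.
Flows can be added and scaled. Hence $\Gamma(u,v)$ is a subspace, and
\begin{equation}\label{eq:series}
\Gamma(u,w)\supseteq\Gamma(u,v)\cap\Gamma(v,w).
\end{equation}
Adding edges can only enlarge $\Gamma$.

\begin{lemma}\label{lem:flow}
If $\Gamma(A,B)=\F^r$, then $K$ is uniform and independent of Eve's view.
\end{lemma}

\begin{proof}
Given $y\in\F^r$, take a flow $f$ of value $y$ between $A$ and $B$.
The map $x\mapsto x+f$ preserves the distribution of the link keys.
It changes no announcement and no key held by a captured node, and it replaces $K$ by $K+y$.
Thus all values of $K$ are equally likely given any view.
\end{proof}

We now choose the subspaces for relays on the square lattice.
Call a site \emph{open} if its relay is honest.
Assume that sites are open independently, with a probability above the site percolation threshold $p_c\approx0.593$.
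A horizontal \emph{crossing} of a rectangle is a path of open sites inside it that joins its left and right sides. Vertical crossings are defined likewise.
There is $\gamma>0$ such that, for $w$ columns and $h\ge2$ rows \cite{kesten},
\begin{equation}\label{eq:cross}
\Pr[\text{no horizontal crossing}]\le w\,e^{-\gamma h}.
\end{equation}
Theorem~\ref{thm:main} only needs the case in which sites are closed with probability at most $1/16$, and there (\ref{eq:cross}) is elementary.
If no crossing exists, a self-avoiding path of $h$ closed sites, with diagonal steps allowed, starts in the top row. This has probability at most $w8^{h-1}16^{-h}\le w2^{-h}$.

In a square, every horizontal crossing meets every vertical one.
If both kinds exist, they therefore all lie in one open cluster of the square, which we call its \emph{core}.

To \emph{flood} a rectangle with a subspace $W$ is to add an edge with subspace $W$ between all neighboring sites in it.
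Then $W\subseteq\Gamma(u,v)$ whenever an open path inside the rectangle joins $u$ and $v$.
The \emph{load} of a site is the sum of the dimensions of the floods that contain it.

Fix $h_0\ge16$, a power of $4$, so large that all $h\ge h_0$ satisfy
\begin{gather}
4h^3e^{-\gamma h}\le e^{-h^{1/4}},\qquad
2h^2e^{-\gamma h^2}\le e^{-\sqrt h},\label{eq:h0a}\\
h^4e^{-h^{1/4}}+2h^7e^{-\gamma h}\le e^{-2}.\label{eq:h0b}
\end{gather}
Starting from $r_0=1$, define
\begin{equation}
h_{j+1}=h_j^2,\quad \ell_j=h_j^3,\quad r_{j+1}=\bigl(h_j-\sqrt{h_j}\bigr)r_j .
\end{equation}
A \emph{block} of level $j$ has $h_j$ rows and $\ell_j+h_j$ columns, and uses subspaces of $\F^{r_j}$.
Its first and last $h_j$ columns are its \emph{end squares}.
A \emph{chain} is a sequence of blocks at horizontal spacing $\ell_j$, so that consecutive blocks share an end square.
A block of level $0$ is a single flood of the whole rectangle with $\F$.
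With $h=h_j$ and $m=h-\sqrt h$, a block of level $j+1$ is built as follows:

\begin{itemize}
\item Flood each of its end squares with the whole space $\F^{r_{j+1}}=(\F^{r_j})^m$.
\item Divide the rectangle into $h$ horizontal \emph{lanes} of $h$ rows each.
Choose distinct $\theta_1,\dots,\theta_h\in\F$, and give lane $i$ the subspace
\begin{equation}\label{eq:mds}
W^{(i)}=\{(y,\theta_iy,\dots,\theta_i^{m-1}y):y\in\F^{r_j}\}.
\end{equation}
\item In lane $i$, starting at the left side, place a chain of $\ell_{j+1}/\ell_j=h^3$ blocks of level $j$, with $\F^{r_j}$ identified with $W^{(i)}$.
\end{itemize}

\noindent By the Vandermonde determinant, any $m$ of the spaces $W^{(i)}$ span $\F^{r_{j+1}}$.
The end squares thus act as trusted stations that make up for a few broken lanes.
They are expensive, but they are so far apart that their average cost is small.

\begin{lemma}\label{lem:block}
A block of level $j$ has the following properties.
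\begin{itemize}
\item[(a)] $h_j/(2h_0)\le r_j\le h_j$.
\item[(b)] The loads in each row add up to at most $2\ell_j$.
\item[(c)] Call the block \emph{sound} if both end squares have cores, and its own edges give $\Gamma(u,v)=\F^{r_j}$ for all $u$ in one core and $v$ in the other.
It is sound with probability at least $1-\exp(-h_j^{1/4})$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $r_j/h_j=h_0^{-1}\prod_{i<j}(1-h_i^{-1/2})$, and $\sum_ih_i^{-1/2}<1/2$.

(b) All rows have the same total load $w_j$.
It obeys $w_0=\ell_0+h_0$ and $w_{j+1}=(\ell_{j+1}/\ell_j)w_j+2h_{j+1}r_{j+1}$. Therefore
\[
\frac{w_j}{\ell_j}\le1+\frac1{h_0^2}+\sum_{i\ge1}\frac2{h_i}\le2 .
\]

(c) A horizontal crossing of a rectangle contains a horizontal crossing of every subrectangle of full height.
So a block of level $0$ is sound if it has a horizontal crossing and both end squares have vertical crossings.
By (\ref{eq:cross}), this fails with probability at most $4h_0^3e^{-\gamma h_0}$, and (\ref{eq:h0a}) gives the claim for $j=0$.

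Now consider level $j+1$, and write $h=h_j$.
Say that a lane \emph{works} if it has a horizontal crossing and all its blocks are sound.
Suppose that at least $m$ lanes work, and that the end squares $Q$ and $Q'$ have vertical crossings.
Take a working lane $i$.
Its crossing contains a horizontal crossing of $Q$, so $Q$ has a core.
This crossing of $Q$ in turn contains a horizontal crossing of the first end square of the lane's chain.
Hence the core of that small square lies in the core of $Q$.
In the same way, the core of the last end square of the chain lies in the core of $Q'$.

Let $u$ and $v$ be in the cores of $Q$ and $Q'$.
Applying (\ref{eq:series}) through $Q$, along the chain, and through $Q'$ gives $W^{(i)}\subseteq\Gamma(u,v)$.
This holds for $m$ values of $i$, and $\Gamma(u,v)$ is a subspace. So the block is sound.

It remains to bound the probabilities.
By induction and (\ref{eq:cross}), a lane fails to work with probability
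$\varphi\le h^3e^{-h^{1/4}}+2h^6e^{-\gamma h}$,
and $h\varphi\le e^{-2}$ by (\ref{eq:h0b}).
Different lanes are independent, since they occupy disjoint sites.
The block is therefore unsound with probability at most
\[
(h\varphi)^{\sqrt h+1}+2h^2e^{-\gamma h^2}.
\]
The first term is at most $e^{-2}e^{-\sqrt h}$.
By (\ref{eq:h0b}) we have $e^{-\gamma h}\le e^{-2}h^{-7}$, so the second term is at most $2h^2(e^{-2}h^{-7})^h\le\frac12e^{-\sqrt h}$.
The sum is below $e^{-\sqrt h}=\exp(-h_{j+1}^{1/4})$.
\end{proof}

To compare this system with earlier ones, consider a lattice strip with $D$ columns.
Alice is linked to every relay in the first column and Bob to every relay in the last, and both are honest.
The strip is a subgraph of the network of Beals and Sanders \cite{beals}, whose cities are our columns.

Call a scheme \emph{symbolwise} if each symbol is relayed over its own connected subgraph joining Alice to Bob, consumes at least one symbol on every link of that subgraph, and is revealed when Eve holds all relays of the subgraph in some column.
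Multipath routing and the schemes of Refs.~\cite{beals,zhou} are symbolwise.

\begin{theorem}\label{thm:chain}
Fix $p_c<q<1$ and $\beta>0$, and let $D$ be large.
\begin{itemize}
\item[(a)] On a strip with $O(\log^8D)$ rows there is a one-round protocol that consumes $O(D)$ link key symbols per output symbol.
Its output is perfectly secret except with probability $D^{-\beta}$ over $Z$.
\item[(b)] Whatever the number of rows, a symbolwise scheme that consumes $M$ symbols hides on average only $O(M/(D\log D))$ of its relayed symbols from Eve.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Take the lowest level with $h_j\ge[(\beta+1)\ln D]^4$, and drop the index $j$. Then $h=O(\log^8D)$.
Place a chain of $\lfloor(D-h)/\ell\rfloor$ blocks, starting in the first column.
Flood with $\F^r$ the rectangle that begins with the last end square and ends in column $D$.
Assign $\F^r$ to the links of Alice and Bob.

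Except with probability $(D/\ell)D^{-\beta-1}+2\ell e^{-\gamma h}\le D^{-\beta}$, all blocks are sound and the final rectangle has a horizontal crossing.
The first core then reaches the first column, and the final crossing joins the last core to column $D$.
So $\Gamma(A,B)=\F^r$, and Lemma~\ref{lem:flow} applies.
A rectangle has at most two edges per site, so the consumption is at most $4hD+6\ell hr$.
Dividing by $r$ gives at most $8h_0D+6\ell h=O(D)$.

(b) Put $p=1-q$ and $M_0=D\ln D/[4\ln(1/p)]$.
Consider a symbol whose subgraph has $M'$ links, and hence at most $M'$ relays. Note that $M'\ge D$.
At least $D/2$ columns contain at most $2M'/D$ of these relays.
If $M'\le M_0$, then in each such column all of them are captured with probability at least $p^{2M'/D}\ge D^{-1/2}$, independently of the other columns.
The symbol stays hidden with probability at most $e^{-\sqrt D/2}\le M'/M_0$.
If $M'>M_0$, the bound $M'/M_0$ is trivial.
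Summing over the symbols gives $M/M_0$.
\end{proof}

\section{Peer-to-Peer Network with Captured Nodes}

We now apply the relay system to a random deployment.
The construction works for any link rate $\kappa$, provided that $qn\ge n^\eta$ for some fixed $\eta>0$.

Use the value of $h_0$ that belongs to $\gamma=\ln2$.
Take the lowest level with $h_j\ge(20\ln n)^4$, and write its parameters as $h,\ell,r$. Then $h\le(20\ln n)^8$ for large $n$.
Divide the region into $S\times S$ square \emph{cells} of side $a=\sqrt n/S$, where $S$ is the largest multiple of $h$ for which $a^2\ge5/q$. For large $n$,
\begin{equation}
5/q\le a^2\le20/q .
\end{equation}
Group the rows of cells into horizontal \emph{bands} of $h$ rows, and the columns into vertical bands of $h$ columns.
Also group the cells into \emph{tiles} of $\lambda\times\lambda$ cells, where $\lambda$ is the least power of $2$ with $\lambda^2\ge5\log_2n$.

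A cell is \emph{usable} if it holds at most $100a^2$ nodes, and \emph{open} if it is usable and holds an honest node.
Cells take the place of lattice sites.
An edge between two usable cells is realized by one edge, with the same subspace, between every node of the first and every node of the second.
Edges at other cells are omitted.
By picking one honest node in each open cell, we turn any flow on the open cells into a flow on honest nodes.
The nodes do not need to know which cells are open.

After the positions and requests have been announced, a pair $(A,B)$ generates keys as follows:

\begin{itemize}
\item The \emph{corner} of the pair is the point with the vertical coordinate of $A$ and the horizontal coordinate of $B$.
\item Each of $A$, $B$, and the corner gets a \emph{patch}.
This is the rectangle of all tiles that come within $2\ell$ cells of the point's cell in both coordinates.
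Any two nodes in the same tile or in neighboring tiles of the patch are joined by an edge with subspace $\F^r$.
\item Fix an offset $\sigma\in\{0,\dots,\ell-1\}$.
In the horizontal band of $A$, place all blocks that start in a column congruent to $\sigma$ modulo $\ell$ and lie between $A$ and the corner.
In the vertical band of $B$, place rotated blocks between the corner and $B$ by the same rule.
\item Execute one run on the three patches and the two chains.
Do this once for each offset, which gives $\ell r$ symbols, and repeat as long as link keys are available.
\end{itemize}

\noindent Different runs and different pairs use disjoint parts of the link keys, so all announcements can be made at once.

\begin{proposition}\label{prop:ach}
There is an absolute constant $c>0$ such that, for large $n$, this protocol achieves
\begin{equation}\label{eq:ach}
R=c\,\min\left\{\frac{q^{3/2}\kappa(d_1)}{\sqrt n},\ \frac{q^2\kappa(d_2)}{(\ln n)^{49}}\right\}
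\end{equation}
with the guarantees of Theorem~\ref{thm:main}(a).
Here $d_1=10/\sqrt q$ and $d_2=45\sqrt{(\log_2n)/q}$.
\end{proposition}

\begin{proof}
\emph{Secrecy.}
Let $\mathcal G$ be the event that every tile has an open cell, and that the block in every possible position of every band is sound.
First replace the nodes by a Poisson process of unit intensity.
The cells are then independent, and each is closed with probability at most $1/100+e^{-5}<1/16$.
There are at most $2S^2\le n$ block positions, and each is unsound with probability at most $n^{-20}$ by Lemma~\ref{lem:block}.
There are at most $n$ tiles, and each lacks an open cell with probability at most $16^{-\lambda^2}\le n^{-20}$.

The Poisson process has exactly $n$ points with probability at least $1/(3\sqrt n)$, and conditioning on this gives our model.
Hence $\mathcal G$ fails with probability at most $n^{-18}$.
By Markov's inequality, for all but a fraction $n^{-9}$ of deployments it fails with probability at most $n^{-9}$ over $Z$.
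Conditioning on one pair being honest multiplies this by at most $q^{-2}\le n^2$.

Suppose that $\mathcal G$ holds and that $A$ and $B$ are honest.
Every tile has an honest node, so $\Gamma=\F^r$ between any two honest nodes of a patch.
The two outer end squares of each chain lie inside the patches at its ends.
If a chain is empty, the two points are at most $3\ell$ cells apart, and their patches share a tile.
In both cases (\ref{eq:series}) gives $\Gamma(A,B)=\F^r$.
By Lemma~\ref{lem:flow} and the independence of the runs, $\Delta_i(Z)=0$.

\emph{Rate.}
A tile holds on average $\lambda^2a^2\ge36\ln n$ nodes, and half as many corners.
By the Chernoff bound, for all but a fraction $2n^{-11}$ of deployments, every tile holds at most $2\lambda^2a^2$ of each.
Assume this.
We count the link key symbols that one node spends when every pair gains one symbol.

Consider one pair and one cell in a band that it uses.
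As $\sigma$ takes all its values, each block position occurs at most once.
The total load of the cell is thus at most the load of one row of a block, which is at most $2\ell$.
Per output symbol it is at most $2/r\le4h_0/h$.
The cell lies in two bands.
Each band holds at most $2hSa^2=2ha\sqrt n$ users, and so serves at most that many pairs.
A link between neighboring cells therefore spends at most $16h_0a\sqrt n$ symbols.
A node has at most $400a^2$ such links, each of length at most $\sqrt5\,a\le d_1$.
On these links it spends $O(a^3\sqrt n)=O(q^{-3/2}\sqrt n)$ symbols.

A node also lies in $O(\ell^2a^2)$ patches.
In each it has at most $10\lambda^2a^2$ edges, of length at most $\sqrt5\,\lambda a\le d_2$.
Each edge spends one symbol per output symbol.
Since $\ell^2\lambda^2=O(\ln^{49}n)$, the node spends $O(q^{-2}\ln^{49}n)$ symbols on patches.

At rate $R$, every node therefore needs
\[
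\sum_v\tau_{uv}=R\cdot O\!\left(\frac{\sqrt n}{q^{3/2}\kappa(d_1)}+\frac{\ln^{49}n}{q^2\kappa(d_2)}\right).
\]
For the rate (\ref{eq:ach}) with small $c$, this is below $1/2$.
\end{proof}

Next we show that no protocol does better.
We use the standard cut bound for key agreement \cite{csiszar}.
A straight cut would give the wrong power of $q$, because it meets short links of high rate.
We therefore bend the cut around the clusters of honest nodes.

\begin{proposition}\label{prop:conv}
Put $d_0=(4\pi q)^{-1/2}$ and $\Lambda=\sup_{d\ge d_0}d\,\kappa(d)$.
With an absolute implied constant,
\begin{equation}\label{eq:conv}
\E C=O\!\left(\frac{q^2\Lambda}{\sqrt n}+\chi\,\kappa\Bigl(\frac{\sqrt n}{20}\Bigr)+2^{-\sqrt{qn}/3}\right).
\end{equation}
\end{proposition}

\begin{proof}[Proof for P2P SOQN]
We choose the constants so that they allow up to $2n$ nodes, as the next section requires.
In particular, the sum of $\tau_{uv}$ over all links is at most $n$.

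\emph{The cut.}
Write $s=\sqrt n$, and let $\Omega$ be the part of the region with horizontal coordinate in $[s/4,3s/4]$.
Let $Z_0$ be the set of captured nodes in $\Omega$.
Let $J$ be the set of pairs whose first user lies to the left of $\Omega$ and whose second user lies to its right.

Join two honest nodes of $\Omega$ if their distance is at most $d_0$, and call the resulting components \emph{clusters}.
The \emph{leader} of a cluster is its node of lowest index.
Draw $\xi$ uniformly from $[2s/5,3s/5]$.
Assign a cluster to the left side if the horizontal coordinate of its leader is below $\xi$, and to the right side otherwise.
Assign the nodes outside $\Omega$ according to their positions.
This partitions the nodes that are not in $Z_0$.
Let $\Phi$ be the sum of $\tau_{uv}\kappa(d_{uv})$ over the links between the two sides.

\emph{The entropy bound.}
Fix the deployment, $Z_0$, and $\xi$.
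Let $X_0$, $X_L$, and $X_R$ be the link keys and private randomness of $Z_0$, the left side, and the right side.
Then $I(X_L;X_R\mid X_0)\le T\Phi$.
Each public message is a function of the earlier messages and one of these three variables.
By the chain rule, conditioning on it cannot increase this mutual information.
So the full transcript $P$ satisfies $I(X_L;X_R\mid X_0,P)\le T\Phi$.

The keys $K_J=(K_i)_{i\in J}$ are computed on the left and $K_J'$ on the right.
Data processing and Fano's inequality give
\[
H(K_J\mid X_0,P)\le T\Phi+|J|(k/4+1).
\]
A $k$-bit variable at distance $\Delta$ from uniform has entropy at least $k(1-\Delta)-1$.
Applying this to each $K_i$, conditioned on $X_0$, $P$, and all other keys, gives
\[
H(K_J\mid X_0,P)\ge\sum_{i\in J}\bigl[k(1-\Delta_i(Z_0))-1\bigr].
\]
We have $\Delta_i(Z_0)\le\Delta_i(Z)$.
For $i\in J$, the law of $Z_0$ does not change when we condition on pair $i$ being honest.
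Thus (\ref{eq:def}) implies $\E_Z\Delta_i(Z_0)\le1/4$, and
\begin{equation}\label{eq:cut}
|J|\,(k/2-2)\le T\,\E_{Z,\xi}\Phi .
\end{equation}

\emph{The size of the clusters.}
For a node $u$ in $\Omega$, declare $u$ honest, and let $\rho_u$ be the largest distance from $u$ to a node of its cluster.
Put $\rho_u=0$ outside $\Omega$.
Consider self-avoiding paths from $u$ through honest nodes, with $t$ steps of length at most $d_0$.
Averaged over the deployment and $Z$, their number is at most $(2n)^t(q\pi d_0^2/n)^t=2^{-t}$.
Consequently
\begin{equation}\label{eq:rho}
\E\rho_u\le d_0,\qquad
\Pr[\rho_u>s/10]\le2^{-s/(10d_0)}\le2^{-\sqrt{qn}/3}.
\end{equation}
Let $\bar\rho_u$ be the mean of $\rho_u$ over $Z$ for the fixed deployment.

\emph{The links of the cut.}
There are three kinds.

(i) Both ends $u,v$ lie in $\Omega$.
They must be honest and in different clusters, so $d_{uv}>d_0$.
The cluster of $u$ is then unchanged when $v$ is removed.
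Its radius about $u$ in the network without $v$ is independent of the states of $u$ and $v$, and is at most $\rho_u$.
The same holds with $u$ and $v$ exchanged.
The link is cut only if $\xi$ falls between the two leaders.
Its probability of being cut is therefore at most $(5q^2/s)(d_{uv}+\bar\rho_u+\bar\rho_v)$.
Since $\sum_v\tau_{uv}\le1$, these links contribute at most
\[
\frac{5q^2}{s}\Bigl(n\Lambda+\kappa(d_0)\sum_u\bar\rho_u\Bigr).
\]

(ii) An end lies outside $\Omega$, and $d_{uv}\ge s/20$.
These links contribute at most $n\kappa(s/20)$.

(iii) An end lies outside $\Omega$, and $d_{uv}<s/20$.
The other end $v$ must then lie in $\Omega$, closer than $s/20$ to one of its vertical borders, with its leader beyond $\xi$.
This forces $\rho_v>s/10$.
These links contribute at most $\sum_v\Pr_Z[\rho_v>s/10]$.

The sum $\bar\Phi$ of the three bounds depends only on the deployment.
Letting $T\to\infty$ in (\ref{eq:cut}) gives $|J|\,C\le2\bar\Phi$.
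By (\ref{eq:rho}) and $d_0\kappa(d_0)\le\Lambda$,
\[
\E\bar\Phi\le15q^2\Lambda\sqrt n+n\kappa(s/20)+2n\,2^{-\sqrt{qn}/3}.
\]
Finally, $|J|$ is binomial with mean $n/32$, so $|J|\ge n/64$ except with probability $e^{-n/256}$.
In the exceptional case we use $C\le2$, which follows from the entropy bound with $Z_0$ empty and a single user on the left.
This proves (\ref{eq:conv}) with $\chi=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for P2P SOQN]
Since $\alpha\ge1$, we have $\Lambda\le d_0^{1-\alpha}=O(q^{(\alpha-1)/2})$.
Since $qn\ge(\ln n)^3$, the last term of (\ref{eq:conv}) decays faster than any power of $n$.
This gives part (b).

For part (a), suppose first that the second term of (\ref{eq:law}) is the larger one.
Each pair then uses its direct link all the time, and obtains a rate of at least $(2n)^{-\alpha/2}$.
Otherwise $qn\ge n^{4/(\alpha+3)}$, and Proposition~\ref{prop:ach} applies.
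The first entry in (\ref{eq:ach}) has order $q^{(\alpha+3)/2}n^{-1/2}$.
The second exceeds it by a factor of order $\sqrt{qn}/(\ln n)^{49+\alpha/2}$, which tends to infinity.
\end{proof}

\section{Client/Server Network with Captured Nodes}

In C/S SOQN the servers form the backbone, and keys are generated as follows:

\begin{itemize}
\item The servers build the cells, chains, and patches of the previous section among themselves, using the positions of the clients as the end points.
\item In the runs of its own pair, each client is joined to every server in its tile by an edge with subspace $\F^r$.
\end{itemize}

\noindent On the event $\mathcal G$, one of these servers is honest and lies in the client's patch, so again $\Gamma(A,B)=\F^r$.
By the same Chernoff bound, we may assume that each tile holds at most $2\lambda^2a^2$ clients.
The new edges then cost each node at most $2\lambda^2a^2$ symbols per output symbol, which is within the bound for the patches.
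Hence Proposition~\ref{prop:ach} also holds for C/S SOQN.

When honest servers are very rare, a second protocol is better.
It replaces the direct link, which two clients do not have:

\begin{itemize}
\item Put $r=\lceil qn/2\rceil$, and choose distinct $\theta_1,\dots,\theta_n\in\F$.
\item For every $j$, join both clients of the pair to server $j$.
Assign to both edges the line spanned by $(1,\theta_j,\dots,\theta_j^{r-1})$.
\end{itemize}

\noindent Except with probability $e^{-qn/8}\le n^{-9}$, at least $r$ servers are honest.
Their lines span $\F^r$, so Lemma~\ref{lem:flow} applies to every honest pair.
When every pair gains $r$ symbols, each client and each server spends $n$ symbols.
The rate $q\,\kappa(\sqrt{2n})/5$ is therefore achievable.

\begin{proof}[Proof of Proposition~\ref{prop:conv} and Theorem~\ref{thm:main} for C/S SOQN]
Repeat the proof of Proposition~\ref{prop:conv}, but add to $Z_0$ all captured servers outside $\Omega$.
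The law of $Z_0$ is still unaffected by conditioning on a pair in $J$ being honest, so (\ref{eq:cut}) holds.
The bounds for kinds (i) and (iii) are unchanged.
A link of kind (ii) has a server at one end, and it can belong to the cut only if that server is honest.
Its contribution thus gains a factor $q$.
This proves (\ref{eq:conv}) with $\chi=q$, and part (b) follows as before.

If the second term of (\ref{eq:law}) is the larger one, the second protocol gives part (a).
Otherwise $qn\ge n^{2/(\alpha+1)}$, and Proposition~\ref{prop:ach} gives it as in the P2P case.
\end{proof}

\section{Discussion}\label{sec:disc}

We now examine the security, the feasibility, and the adaptiveness of these networks.

First, captured nodes may sabotage their own links and make false announcements.
We assume that the announced positions are correct, and that Eve blocks neither the public channel nor QKD between honest nodes.
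A missing message or link key is read as zero.
The protocols can then be protected by dispute control, a method from multiparty computation \cite{dispute}.
After the announcements of each run, the nodes proceed as follows:

\begin{itemize}
\item Write Alice's output as $(y_1,\dots,y_r)$.
She announces a random $\theta\in\F$ and the tag $\sum_jy_j\theta^{j-1}$.
If Bob's output has the same tag, both keep their last $r-1$ symbols.
\item Otherwise the run is discarded, and all nodes reveal their vectors $x_e$ for this run.
An edge is deleted if its ends reveal different vectors.
All edges at a node are deleted if its announcement differs from the sum of its revealed vectors.
\item The deletions apply to all later runs of this pair with this offset.
Nodes with no edges left are ignored.
\end{itemize}

\begin{proposition}
With these steps, the rate of Theorem~\ref{thm:main}(a), with $c_1$ reduced by at most a factor $3$, remains achievable for honest pairs when captured nodes deviate arbitrarily.
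The secrecy guarantee is unchanged, and the probability of unequal keys tends to zero as $T\to\infty$.
\end{proposition}

\begin{proof}
A direct link involves no relay.
In the other protocols $r\ge2$ for large $n$.
An edge between two honest nodes is never deleted, so $\Gamma(A,B)$ does not change.

Give Eve the keys at both ends of all edges that touch $Z$.
The proof of Lemma~\ref{lem:flow} shifts only the keys on the other edges.
So $K$ is still uniform and independent of her view.
The difference $K+K'$ is the sum of the captured nodes' announcements and of the vectors held by honest nodes on edges to $Z$.
Eve knows it, so the outcome of the test tells her nothing new.
The tag is masked by $y_1$.
Hence the retained symbols are perfectly secret.

If $K\ne K'$, the test is passed only when $\theta$ is a root of a nonzero polynomial of degree less than $r$.
This has probability at most $r2^{-b}$.
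If the test fails, at least one edge is deleted, since consistent vectors and announcements would imply $K=K'$.
The number of discarded runs is thus bounded independently of $T$.
Take $b=\lceil\sqrt T\rceil$, so that there are $\Theta(\sqrt T)$ runs.
Both the fraction of discarded runs and the total error probability then tend to zero, and the rate is multiplied by $(r-1)/r-o(1)$.
\end{proof}

The upper bound applies to this stronger adversary as well, so (\ref{eq:law}) is the scaling law in both cases.
If the link keys are only close to ideal, their composable security parameters add to the error \cite{portmann}.
The assumption of random capture cannot simply be dropped.
If links have finite range, an adversary who picks her targets can isolate a user by taking its neighbors.

Second, the protocols need only point-to-point QKD and linear algebra, with no quantum memory.
They also do not depend on a power law for the link rate.
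With atmospheric extinction, $\kappa(d)=\min\{1,d^{-2}\}e^{-d/L}$, and with $q$ and $L$ fixed, we have $\kappa(d_2)=n^{-o(1)}$ and $\Lambda<\infty$.
Propositions~\ref{prop:ach} and~\ref{prop:conv} then again give a capacity of order $n^{-1/2}$.

The results are asymptotic, however.
We have not optimized $h_0$ or the logarithmic factors, which are large, and we claim no gain for networks of today's size.
The model assumes line of sight, and it neglects the time for repointing and the cost of authentication.
The upper bound concerns relaying of point-to-point keys.
It does not cover quantum repeaters or untrusted measurement stations.

Third, the network still organizes itself.
The subspaces and the pointing schedule are computed from the announced positions, the requests, and a lower estimate of $q$.
No node has to probe all the others or keep a table of working links, and secrecy does not require any captured node to be identified.
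When nodes are redeployed at random, the same rules apply to the new positions.

\section{Conclusion}

We have determined the key capacity of P2P and C/S SOQN, up to constant factors, as a function of the network size and the fraction of honest nodes.
A hierarchical relay system removes the logarithmic overhead of earlier protection against random capture, and a cut that avoids the honest clusters shows that the resulting rate has optimal order.
For any fixed honest fraction, giving up trust in the relays costs only a constant factor.
The best value of this constant, and codes that approach it in small networks, remain open.

\end{document}
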